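\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Existence of Magnetic Pekar Minimizers
and of Bipolaron Binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Griesemer, Hantsch and Wellig on
minimizers of the Pekar functional in external fields. One inequality, whose
constant does not depend on the fields, shows that states of nearly minimal
energy are localized. It replaces the concentration compactness principle, the
exclusion of vanishing and strict subadditivity. The binding of two polarons is
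then obtained from an explicit trial state, and it turns out to hold whether or
not a minimizer exists.
\end{abstract}

\section{Introduction}

In Pekar's approximation, a polaron in a vector potential $A$ and a scalar
potential $V$ has the energy
\begin{equation}\label{pekar}
  \EE^{A,V}(\ph)=\int\Big(|D_A\ph|^2+V|\ph|^2\Big)\,dx
  -\int\frac{|\ph(x)|^2|\ph(y)|^2}{|x-y|}\,dxdy,
\end{equation}
where $D_A=-i\nabla+A$ and the wave function on $\R^3$ satisfies
\begin{equation}\label{norm}
  \int|\ph|^2\,dx=1.
\end{equation}
Let $C^{A,V}$ be the infimum of \eqref{pekar} under the constraint
\eqref{norm}. Griesemer, Hantsch and Wellig \cite{GHW} proved that it is
attained for a constant magnetic field, and for local perturbations that lower
the energy. They also proved that minimizing sequences are relatively compact,
up to magnetic translations in the first case, and that two polarons bind in the
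Pekar-Tomasevich model. These are Theorems~2.3, 2.4 and 3.1 of \cite{GHW}. We
reprove all three, under the original hypotheses and with the same numbering.

Without external fields, a minimizer was found by Lieb \cite{Lieb77} using
rearrangements, and by Lions \cite{Lions} using concentration compactness. The
proof in \cite{GHW} for a constant field $B$ follows Lions. Vanishing is
excluded by the bound $C^{A,0}<|B|$, which is derived from an enhanced binding
inequality of Lieb. Dichotomy is excluded by strict subadditivity of the energy
as a function of the mass. The perturbed case is treated by a second splitting
argument. Anapolitanos and Griesemer \cite{AG} gave another proof for constant
fields, as part of their work on $N$ polarons. Theirs is the closest to ours, in
that it localizes a linearized Hamiltonian. It still starts from the alternatives
of Lions and from $C^{A,0}<|B|$, and its partition of unity is fitted to the
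resulting decomposition of the density. The recent existence proof of Guo, Wu
and Yao \cite{GWY}, for the related problem at fixed frequency, also proceeds
through non-vanishing, a splitting of the Coulomb term and subadditivity.

None of these steps is needed. We show that every normalized $\ph$ has a center
$m\in\R^3$ such that
\begin{equation}\label{key}
  \Big(\int_{|x-m|\ge R}|\ph|^2\,dx\Big)^2
  \le K\Big(R\,\big(\EE^{A,V}(\ph)-C^{A,V}\big)+\frac1R\Big)
  \qquad\text{for all } R>0,
\end{equation}
with an absolute constant $K$. Thus a minimizing sequence can neither spread nor
split, whatever the fields are. It can only drift away as a whole, and the
hypotheses of the two existence theorems serve only to deal with this drift. The
reason for \eqref{key} is as follows. Cutting $\ph$ down to a well chosen ball
of radius $R$ costs at most $O(R^{-2})$ in the linearized energy. By concavity
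of the Coulomb term, the true energy is lower than the linearized one by the
squared Coulomb distance between the old and the new density. Since the energy
cannot fall below $C^{A,V}$, this distance is small. A ball has capacity
$O(R)$, so little charge can have been outside it.

The tools in this argument are known. The linearization is used in
\cite{GHW,FLST,AG} as an inequality, with its non-negative remainder dropped.
Averaging over the position of a cutoff goes back at least to Lieb
\cite{Lieb83}, and was applied to the polaron by Lieb and Thomas \cite{LT} and,
with fields, by Griesemer and Wellig \cite{GW}. Our choice of the center is a
variant of the observation, used in \cite{Lions}, that two sets each carrying
more than half of the mass must meet. The new point is to keep the remainder and
to read off \eqref{key} from it.

The second part of the paper concerns binding. For $A=0$, $V=0$ this is due to
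Miyao and Spohn \cite{MS} and to Lewin \cite{Lewin}. The idea of \cite{GHW} is
that the product of two minimizers is not a critical point of the two-polaron
functional. We keep this idea, but write down a direction of descent in place of
arguing by contradiction from the Euler-Lagrange equations. Together with
\eqref{key}, this removes the assumption that a minimizer exists.

Section~2 contains the proof of \eqref{key} and the existence theorems, and
Section~3 treats binding. The appendix supplies routine facts about convergence
in $H^1_A$. No result of \cite{GHW} is used.

\section{Minimizers of the Magnetic Pekar Functional}

Our \emph{standing assumptions} are those of \cite{GHW}: $A$ and $V$ are real,
$A_k,V\in L^2_\loc(\R^3)$, and $V$ is $-\Delta$-bounded with relative bound
zero. We write $\|\cdot\|$ for the $L^2$-norm. The space $H^1_A$ consists of all
$u\in L^2(\R^3)$ with $D_Au\in L^2$, and is a Hilbert space with
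$\|u\|_A^2=\|D_Au\|^2+\|u\|^2$. Minimizers and minimizing sequences are always
normalized elements of $H^1_A$. We put
$$
  \rho_u:=|u|^2,\qquad V_u:=\rho_u*|x|^{-1},\qquad
  D(f,g):=\int\frac{f(x)g(y)}{|x-y|}\,dxdy,\qquad D(f):=D(f,f).
$$
For $u\in H^1_A$ the function $V_u$ is bounded, and $C^{A,V}$ is finite; see
Lemma~\ref{basic}~(i). On real functions with $D(|f|)<\infty$ the form $D$ is
positive definite \cite[Theorem~9.8]{LL}, so it obeys the Cauchy-Schwarz
inequality.

A point $m\in\R^3$ is called a \emph{median} of a normalized $\ph$ if each of
the three planes through $m$ parallel to the coordinate planes divides the mass
of $\rho_\ph$ in half. Medians exist by the intermediate value theorem.

\begin{lemma}\label{localized}
There is an absolute constant $K$ such that \eqref{key} holds for all $A,V$
satisfying the standing assumptions, all normalized $\ph\in H^1_A$, and every
median $m$ of $\ph$.
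\end{lemma}

\begin{proof}
Let $\delta:=\EE^{A,V}(\ph)-C^{A,V}$ and $r:=R/6$. Below, $c_1$ and $c_2$ are
absolute constants, and both cutoff functions are obtained from fixed ones by
scaling and translation.

\emph{A localized state with nearly the same density.} Consider the quadratic
form
$$
  h(u):=\int\Big(|D_Au|^2+\big(V-2V_\ph+D(\rho_\ph)\big)|u|^2\Big)\,dx .
$$
Expanding $D(\rho_u-\rho_\ph)$ shows that
\begin{equation}\label{lin}
  h(u)=\EE^{A,V}(u)+D(\rho_u-\rho_\ph)\qquad\text{if } \|u\|=1.
\end{equation}
Take a real $\chi\in C_0^\infty(B_r(0))$ with $\|\chi\|=1$ and
$\|\nabla\chi\|^2=c_1r^{-2}$, and let $\chi_y:=\chi(\cdot-y)$. Then
$$
  |D_A(\chi_y\ph)|^2=\chi_y^2|D_A\ph|^2+|\nabla\chi_y|^2|\ph|^2
  +\nabla(\chi_y^2)\cdot\operatorname{Im}\big(\ph\,\overline{D_A\ph}\big),
$$
and the last term has integral zero with respect to $y$. By Fubini's theorem,
$$
  \int h(\chi_y\ph)\,dy=h(\ph)+c_1r^{-2},\qquad \int\|\chi_y\ph\|^2\,dy=1 .
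$$
Hence there is a $y$ with $\chi_y\ph\ne0$ such that
$u:=\chi_y\ph/\|\chi_y\ph\|$ satisfies $h(u)\le h(\ph)+c_1r^{-2}$. Since
$h(\ph)=\EE^{A,V}(\ph)$ and $\EE^{A,V}(u)\ge C^{A,V}$, identity \eqref{lin}
gives
\begin{equation}\label{close}
  D(\rho_u-\rho_\ph)\le\delta+c_1r^{-2}.
\end{equation}

\emph{The mass outside a ball.} Take $\eta\in C_0^\infty(B_{2r}(y);[0,1])$ with
$\eta=1$ on $B_r(y)$ and $\|\nabla\eta\|^2=4\pi c_2r$. It is the Coulomb
potential of $\sigma:=-\Delta\eta/4\pi$, and $D(\sigma)=\int\sigma\eta\,dx=c_2r$.
As $u$ is supported in $B_r(y)$, we have $\int\eta\rho_u\,dx=1$. Therefore, by
Cauchy-Schwarz and \eqref{close},
\begin{equation}\label{tail}
  s:=\int_{|x-y|\ge2r}\rho_\ph\,dx
  \le\int\eta\,(\rho_u-\rho_\ph)\,dx
  =D(\sigma,\rho_u-\rho_\ph)
  \le\sqrt{c_2\,(r\delta+c_1/r)} .
\end{equation}

\emph{The center.} If $s<1/2$, then $B_{2r}(y)$ carries more than half of the
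mass and so meets each of the three planes through $m$. In this case
$|y-m|\le2\sqrt3\,r<4r$, and $B_{2r}(y)\subset B_R(m)$. If $s\ge1/2$, then the
total mass is at most $2s$. In either case the mass outside $B_R(m)$ is at most
$2s$, and \eqref{key} follows from \eqref{tail}.
\end{proof}

For a minimizing sequence $(\ph_n)$ with medians $m_n$, the lemma says that
\begin{equation}\label{tight}
  \limsup_{n\to\infty}\int_{|x-m_n|\ge R}|\ph_n|^2\,dx\le\sqrt{K/R}
  \qquad\text{for all } R>0 .
\end{equation}

\begin{corollary}\label{bounded}
A minimizing sequence of $\EE^{A,V}$ with bounded medians has a subsequence that
converges in $H^1_A$ to a minimizer.
\end{corollary}

\begin{proof}
By Lemma~\ref{basic}~(i) and (ii), a subsequence converges to some $\ph$, weakly
in $H^1_A$ and strongly in $L^2_\loc$. Since the medians are bounded,
\eqref{tight} shows that $\|\ph\|^2\ge1-\sqrt{K/R}$ for every $R$. So
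$\|\ph\|=1$, the subsequence converges in $L^2$, and Lemma~\ref{basic}~(iii)
applies.
\end{proof}

\begin{theorem}\label{linear}
Let $A$ be linear. Then $\EE^{A,0}$ has a minimizer. Moreover, for every
minimizing sequence $(\ph_n)$ there are points $m_n\in\R^3$ such that a
subsequence of
$$
  u_n(x):=e^{iA(m_n)\cdot x}\ph_n(x+m_n)
$$
converges in $H^1_A$ to a minimizer.
\end{theorem}

\begin{proof}
Let $m_n$ be a median of $\ph_n$. From $A(x)+A(m_n)=A(x+m_n)$ we get
$D_Au_n(x)=e^{iA(m_n)\cdot x}(D_A\ph_n)(x+m_n)$. So $(u_n)$ is again
minimizing, and each $u_n$ has median $0$. Now apply Corollary~\ref{bounded}.
\end{proof}

As in \cite{GHW}, we call $A$ \emph{asymptotically linear} if $A\in L^3_\loc$
and there is a linear $A_\infty$ with $|A(x)-A_\infty(x)|\to0$ as
$|x|\to\infty$. The two trapping conditions of that paper are:
\begin{itemize}
\item[(T1)] $V(-\Delta+1)^{-1}$ is compact, and $C^{A,V}<C^{A,0}$.
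\item[(T2)] $V(-\Delta+1)^{-1}$ is compact, $A$ is asymptotically linear, and
$C^{A,V}<C^{A_\infty,0}$.
\end{itemize}

\begin{theorem}\label{trapped}
Under (T1) or (T2), every minimizing sequence of $\EE^{A,V}$ has a subsequence
that converges in $H^1_A$ to a minimizer.
\end{theorem}

\begin{proof}
By Corollary~\ref{bounded} it is enough to exclude that the medians of a
minimizing sequence $(\ph_n)$ tend to infinity. If they did, then $\ph_n\to0$ in
$L^2_\loc$ by \eqref{tight}. Lemma~\ref{escape}~(i) would give
$C^{A,V}=\lim\EE^{A,0}(\ph_n)\ge C^{A,0}$, contrary to (T1). For asymptotically
linear $A$, both parts of that lemma together would give
$C^{A,V}=\lim\EE^{A_\infty,0}(\ph_n)\ge C^{A_\infty,0}$, contrary to (T2).
\end{proof}

\section{Binding of Two Polarons}

For normalized $\Psi\in H^1_{(A,A)}(\R^6)$ the Pekar-Tomasevich energy is
$$
  \EE^{A,V}_U(\Psi):=\int\Big(\sum_{k=1}^2\big(|D_{A,x_k}\Psi|^2
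  +V(x_k)|\Psi|^2\big)+\frac{U|\Psi|^2}{|x_1-x_2|}\Big)\,dx_1dx_2-D(\rho_\Psi),
$$
with $\rho_\Psi(x):=\int(|\Psi(x,y)|^2+|\Psi(y,x)|^2)\,dy$. Its infimum is
denoted by $C_U^{A,V}$.

\begin{theorem}\label{binding}
Under the standing assumptions there is a $U_0>2$, depending on $A$ and $V$,
such that
$$
  C^{A,V}_U<2C^{A,V}\qquad\text{for } 2\le U<U_0 .
$$
\end{theorem}

\noindent
\emph{Remark.} In \cite{GHW} it is assumed that $\EE^{A,V}$ has a minimizer. For
that statement the last paragraph of the proof can be omitted.

\begin{proof}
Let $\ph\in H^1_A$ be normalized and $\rho:=\rho_\ph$. Let $f$ be smooth and
real with $|f|\le1$, $|\nabla f|\le1$ and $\int f\rho\,dx=0$. Then $\psi:=f\ph$
belongs to $H^1_A$ and is orthogonal to $\ph$. For $0<t\le1$ consider the
normalized state
$$
  \Psi_t:=N^{-1/2}\big(\ph\otimes\ph-t\,\psi\otimes\psi\big),
  \qquad N:=1+t^2\|\psi\|^4 .
$$
Write $q(u):=\|D_Au\|^2+\int V|u|^2\,dx$. By orthogonality, the one-body energy
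and the density of $\Psi_t$ have no cross terms. They are
$$
  \frac2N\big(q(\ph)+t^2\|\psi\|^2q(\psi)\big)
  \qquad\text{and}\qquad
  \frac2N\big(1+t^2\|\psi\|^2f^2\big)\rho .
$$
Since $N|\Psi_t|^2=(1-tf(x_1)f(x_2))^2\rho(x_1)\rho(x_2)$, the repulsion equals
$$
  \frac UN\big(D(\rho)-2tD(f\rho)+t^2D(f^2\rho)\big).
$$
Collecting terms, we find for $2\le U\le3$ that
\begin{equation}\label{descent}
  C_U^{A,V}\le\EE_U^{A,V}(\Psi_t)
  \le2\EE^{A,V}(\ph)-4tD(f\rho)+M\big(t^2+U-2\big).
\end{equation}
By \eqref{form} and \eqref{hardy} below, $M$ depends only on $V$ and on an upper
bound for $\|\ph\|_A$.

Let $g(x):=e^{-|x|^2}$. If $\ph$ is a minimizer, choose $f:=g-\int g\rho\,dx$.
Then $f\neq0$ almost everywhere, so $d:=D(f\rho)>0$, and \eqref{descent} reads
\begin{equation}\label{gain}
  C_U^{A,V}\le2C^{A,V}-4td+M\big(t^2+U-2\big).
\end{equation}
The theorem follows by taking first $t$ and then $U-2$ small.

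In general, let $(\ph_n)$ be a minimizing sequence with medians $m_n$. The
functions $w_n:=|\ph_n(\cdot+m_n)|$ are bounded in $H^1$, by the diamagnetic
inequality. By Rellich's theorem and \eqref{tight}, a subsequence converges in
$L^2$ to a normalized $w\in H^1$. Apply \eqref{descent} to $\ph_n$ and
$f_n:=g(\cdot-m_n)-\int gw_n^2\,dx$. The constant $M$ can be taken independent
of $n$. By translation invariance of $D$, \eqref{hardy} and \eqref{cont},
$$
  D(f_n\rho_{\ph_n})\to d:=D\Big(\big(g-\textstyle\int gw^2\,dx\big)w^2\Big)>0 .
$$
So \eqref{gain} holds in this case too.
\end{proof}

\appendix
\section{Appendix}

We use the following textbook facts. If $u\in H^1_A$, then $|u|\in H^1$ and
$|\nabla|u||\le|D_Au|$ (the diamagnetic inequality, \cite[Theorem~7.21]{LL}).
For $f\in H^1$ one has the Sobolev inequality
$\|f\|_6\le\mathrm{const}\,\|\nabla f\|$ and the Hardy inequality
$\||x-z|^{-1}f\|\le2\|\nabla f\|$. Relative operator bound zero implies relative
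form bound zero \cite[Theorem~X.18]{RS}, so for each $\eps>0$ there is a
$c_\eps$ with
\begin{equation}\label{form}
  \int|V||f|^2\,dx\le\eps\|\nabla f\|^2+c_\eps\|f\|^2,\qquad f\in H^1 .
\end{equation}
The Cauchy-Schwarz, Hardy and diamagnetic inequalities give
\begin{equation}\label{hardy}
  \|V_u\|_\infty\le2\|u\|\,\|D_Au\|,\qquad u\in H^1_A .
\end{equation}
Finally, $D(f_1)-D(f_2)=D(f_1-f_2,f_1+f_2)$ implies
\begin{equation}\label{cont}
  |D(f_1)-D(f_2)|\le\|f_1-f_2\|_1\,\big\|(f_1+f_2)*|x|^{-1}\big\|_\infty .
\end{equation}

\begin{lemma}\label{basic}
Under the standing assumptions:
\begin{itemize}
\item[(i)] $C^{A,V}$ is finite, and minimizing sequences are bounded in $H^1_A$.
\item[(ii)] A bounded sequence in $H^1_A$ has a subsequence that converges
weakly in $H^1_A$ and strongly in $L^2_\loc$.
\item[(iii)] If a minimizing sequence converges in $L^2$, then it converges in
$H^1_A$ and its limit is a minimizer.
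\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\|u\|=1$, \eqref{form} with $f=|u|$ and \eqref{hardy} give
$\EE^{A,V}(u)\ge\frac12\|D_Au\|^2-2\|D_Au\|-c_{1/2}$.

(ii) Let $B$ be a ball. Since $-i\nabla u=D_Au-Au$ and
$\|Au\|_{L^{3/2}(B)}\le\|A\|_{L^2(B)}\|u\|_6$, restriction to $B$ maps $H^1_A$
boundedly into $W^{1,3/2}(B)$. By the Rellich-Kondrachov theorem, this space is
compactly embedded in $L^2(B)$. So any weakly convergent subsequence will do.

(iii) Let $\ph_n\to\ph$ in $L^2$. By (i), $\ph_n\rightharpoonup\ph$ in $H^1_A$.
Applying \eqref{form} to $|\ph_n-\ph|$, with $\eps$ arbitrary, shows that
$|V|^{1/2}\ph_n\to|V|^{1/2}\ph$ in $L^2$. By \eqref{hardy} and \eqref{cont},
$D(\rho_{\ph_n})\to D(\rho_\ph)$. Hence
$$
  \lim_{n\to\infty}\|D_A\ph_n\|^2
  =\|D_A\ph\|^2+C^{A,V}-\EE^{A,V}(\ph)\le\|D_A\ph\|^2 .
$$
Weak lower semicontinuity of the norm forces equality, which proves both claims.
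\end{proof}

\begin{lemma}\label{escape}
Let $(\ph_n)$ be bounded in $H^1_A$ and let $\ph_n\to0$ in $L^2_\loc$.
\begin{itemize}
\item[(i)] If $V(-\Delta+1)^{-1}$ is compact, then $\int|V||\ph_n|^2\,dx\to0$.
\item[(ii)] If $A$ is asymptotically linear, then $\ph_n\in H^1_{A_\infty}$ and
$\|D_A\ph_n-D_{A_\infty}\ph_n\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $f_n:=|\ph_n|$ are bounded in $H^1$ and tend to zero weakly in
$L^2$. Let $P$ be the spectral projection of $-\Delta$ onto $[0,k]$. Then $VP$
is compact, so $\int|V||Pf_n|^2\,dx\le\|VPf_n\|\,\|f_n\|\to0$. By \eqref{form},
$$
  \int|V|\,|(1-P)f_n|^2\,dx\le(\eps+c_\eps/k)\,\|\nabla f_n\|^2,
$$
which is small uniformly in $n$ if first $\eps$ is small and then $k$ is large.

(ii) Let $a:=A-A_\infty$ and $\eps>0$. Choose a ball $B$ outside which
$|a|\le\eps$, and then $L$ so large that the $L^3$-norm of $a$ on
$B\cap\{|a|>L\}$ is at most $\eps$. By H\"older's inequality,
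$$
  \|a\ph_n\|\le\eps\|\ph_n\|+\eps\|\ph_n\|_6+L\|\ph_n\|_{L^2(B)} .
$$
The first two norms on the right are bounded in $n$, and the last tends to zero.
As $\eps$ is arbitrary, $\|a\ph_n\|\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} I.~Anapolitanos and M.~Griesemer,
Multipolarons in a constant magnetic field, arXiv:1204.5660.

\bibitem{FLST} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer and L.~E.~Thomas,
Stability and absence of binding for multi-polaron systems,
\emph{Publ. Math. IH\'ES} 113 (2011), 39--67.

\bibitem{GHW} M.~Griesemer, F.~Hantsch and D.~Wellig,
On the magnetic Pekar functional and the existence of bipolarons,
\emph{Rev. Math. Phys.} 24 (2012), 1250014; arXiv:1111.1624.

\bibitem{GW} M.~Griesemer and D.~Wellig,
The strong-coupling polaron in electromagnetic fields, arXiv:1304.2056.

\bibitem{GWY} Y.~Guo, S.~Wu and C.~Yao,
Qualitative properties of ground states for the stationary magnetopolaron with a
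weak magnetic field, arXiv:2608.27071.

\bibitem{Lewin} M.~Lewin,
Geometric methods for nonlinear many-body quantum systems,
\emph{J. Funct. Anal.} 260 (2011), 3535--3595.

\bibitem{Lieb77} E.~H.~Lieb,
Existence and uniqueness of the minimizing solution of Choquard's nonlinear
equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.

\bibitem{Lieb83} E.~H.~Lieb,
On the lowest eigenvalue of the Laplacian for the intersection of two domains,
\emph{Invent. Math.} 74 (1983), 441--448.

\bibitem{LL} E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LT} E.~H.~Lieb and L.~E.~Thomas,
Exact ground state energy of the strong-coupling polaron,
\emph{Comm. Math. Phys.} 183 (1997), 511--519.

\bibitem{Lions} P.-L.~Lions,
The concentration-compactness principle in the calculus of variations. The
locally compact case, part~1,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

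\bibitem{MS} T.~Miyao and H.~Spohn,
The bipolaron in the strong coupling limit,
\emph{Ann. Henri Poincar\'e} 8 (2007), 1333--1370.

\bibitem{RS} M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\end{thebibliography}

\end{document}
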